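\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kbar}{{\bar{k}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

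\title{Gonality and geometric gonality of curves with a rational point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve over a perfect field which has a rational point and geometric gonality $d>2$ has gonality at most $(d-1)^2$. Poonen raised the question of improving this bound. We show that it cannot be made linear in $d$, even up to a power of $\log d$. Over every $p$-adic field, and over suitable number fields, we construct curves with a rational point and arbitrarily large $d$ whose gonality exceeds
\[d\cdot\exp\Bigl(\tfrac23(\log d\,\log\log d)^{1/3}\Bigr).\]
We also show that in characteristic zero every field extension of degree $n$ divides the gonality of some curve with a rational point by a factor arbitrarily close to $n$. In particular, a linear bound already fails over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}

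The \emph{gonality} $\gon_kX$ of a curve $X$ over a field $k$ is the least degree of a nonconstant function in $k(X)$. It can drop when $k$ is enlarged, and its value over an algebraic closure $\kbar$ is the \emph{geometric gonality} of $X$. Curves of genus one show that $\gon_kX$ is not bounded in terms of $\gon_{\kbar}X$ in general. A single rational point changes this. By a theorem of Poonen \cite[Theorem 2.5]{Poonen}, if $k$ is perfect, $X(k)\neq\emptyset$, and $d=\gon_{\kbar}X>2$, then
\begin{equation}\label{eq:poonen}
\gon_kX\leqslant (d-1)^2.
\end{equation}
Poonen observes that \eqref{eq:poonen} is sharp for $d=3$, and leaves open whether it can be improved in general.

The best one could hope for is a bound which is linear in $d$. With such a bound, lower bounds for the gonality over $k$ would pass to $\kbar$ at the cost of a constant factor. Our main theorem shows that there is no linear bound, and no bound of the form $Cd(\log d)^C$ either.

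\begin{thm}\label{thm:main}
Let $k$ be a finite extension of $\Q_p$. There are curves $X/k$ with $X(k)\neq\emptyset$ and with arbitrarily large geometric gonality $d$ such that
\begin{equation}\label{eq:main}
\gon_kX> d\cdot\exp\Bigl(\tfrac23(\log d\,\log\log d)^{1/3}\Bigr).
\end{equation}
There are also such curves over number fields $k$, where $k$ depends on the curve.
\end{thm}

We next consider a prescribed extension $L/k$ of degree $n$. If $f\in L(X)$ is nonconstant, then some coefficient of its characteristic polynomial over $k(X)$ is nonconstant, and every coefficient has degree at most $n\deg f$. Hence $\gon_kX\leqslant n\gon_LX$. It turns out that a rational point does not improve the constant in this inequality.

\begin{thm}\label{thm:fixed}
Let $L/k$ be an extension of degree $n\geqslant 2$ of fields of characteristic zero, and let $\eps>0$. There is a curve $X/k$ with $X(k)\neq\emptyset$ and
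\[\gon_kX>(n-\eps)\gon_LX.\]
Moreover, over every number field $k$ there are curves with a rational point and with arbitrarily large geometric gonality $d$ such that $\gon_kX> d\log d/(5\log\log d)$.
\end{thm}

Gonality governs the degrees in which a curve over a number field has infinitely many points. Theorem \ref{thm:main} therefore has the following consequence.

\begin{cor}\label{cor:points}
For infinitely many $d$ there are number fields $k\subset L$ and a curve $X/k$ with $X(k)\neq\emptyset$ such that $X_L$ has infinitely many closed points of degree at most $d$, while $X$ has only finitely many closed points of degree at most
\[\tfrac12\, d\cdot\exp\Bigl(\tfrac23(\log d\,\log\log d)^{1/3}\Bigr).\]
\end{cor}

These results rule out a linear or quasi-linear form of \eqref{eq:poonen}, but they do not determine the optimal bound. We prove no new upper bound, and our examples are compatible with a bound of the form $d^{1+o(1)}$.

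\subsection{Sketch of the main argument}
Our curves are complete intersections in varieties $Y$ of large dimension $s$. Such a curve is the last term of a tower of hyperplane sections
\[Y=Y_s\supset Y_{s-1}\supset\dots\supset Y_1=X,\]
all of the same degree $h$. We attach to each $Y_i$ the least degree $\gamma_i$ of the polar divisor of a nonconstant function in $k(Y_i)$, so that $\gamma_1=\gon_kX$. Bogomolov's inequality shows that a function of small degree on $Y_{i-1}$ extends to $Y_i$ over the same field, and gives
\[h/\gamma_{i-1}\leqslant\max\{4,\ h/\gamma_i+2\}.\]
The loss at each step is additive, so it stays small even in a long tower. The problem is thus reduced to finding a variety on which all effective $k$-divisors have large degree, although some base point free divisor over $\kbar$ has small degree.

For Theorem \ref{thm:fixed} we take the Weil restriction $\Res_{L/k}\PP^1$, where the ratio of these two degrees is the dimension. Since $\log d$ grows faster than the dimension, Theorem \ref{thm:main} requires a ratio which grows faster than any power of $s$.

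Suppose that the Galois group permutes $s$ divisor classes in orbits of pairwise coprime sizes $\ell_1,\dots,\ell_n$. Pick one class from each orbit and add them up. The sum has $N=\ell_1\cdots\ell_n$ conjugates, and $N$ can be far larger than $s=\ell_1+\dots+\ell_n$. On a product of Weil restrictions this is of no use, because the sum over a single orbit is an invariant class of small degree.

To remove these invariant classes, we take a product of $s$ pairwise nonisogenous elliptic curves and glue the factors along their $N$-torsion. The gluing is chosen so that, after a normalization, a class descends to the quotient exactly when its total weights on the $n$ orbits are congruent modulo $N$. The sum of one class from each orbit has all weights equal to $1$, so it descends. For an invariant class the $i$th weight is divisible by $\ell_i$, and then the congruences force every weight to be divisible by $N$. The outcome is a curve with
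\[\gon_kX>\frac{N}{2s}\gon_{\kbar}X,\qquad \gon_{\kbar}X\leqslant(4sN^2)^s.\]
Taking for $\ell_1,\dots,\ell_n$ the first $n$ primes gives \eqref{eq:main}.

\subsection{Related work}
The proof of \eqref{eq:poonen} applies the Castelnuovo--Severi inequality to the Galois conjugates of a function of minimal degree, following Harris--Silverman \cite{HS} and Nguyen--Saito \cite{NgS}. Its sharpness for $d=3$ comes from modular curves of genus $4$ studied by Hasegawa--Shimura \cite{HaS}. Ro\'e--Xarles \cite{RX} give criteria under which a map of minimal degree descends to the ground field. We know of no published examples of curves with a rational point for which $\gon_kX/\gon_{\kbar}X$ is unbounded.

Extending pencils from an ample divisor is a classical technique; see Serrano \cite{Serrano}. The vector bundle argument in Section \ref{sec:towers} is due to Reider and Lazarsfeld for surfaces \cite{Laz}, and to Paoletti \cite{Pao} in higher dimension. Hotchkiss--Lau--Ullery \cite{HLU} applied it repeatedly to complete intersections in projective space, and Smith--Vogt \cite{SV} used it to study low degree points on curves in surfaces. We include a proof because we need to control both the field of definition and the total loss along a tower. Gluing elliptic curves along their torsion is also a standard construction; see Frey--Kani \cite{FK}. The main new ingredient is the particular gluing in Section \ref{sec:gluing}, together with its effect on Galois invariant divisor classes.

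\subsection{Structure of the paper}
Section \ref{sec:prelim} recalls the facts that we need about sheaves and abelian varieties. In Section \ref{sec:towers} we bound the gonality of a complete intersection and prove Theorem \ref{thm:fixed}. In Section \ref{sec:gluing} we construct the glued abelian variety and compute its N\'eron--Severi group. In Section \ref{sec:fields} we produce the required elliptic curves, and deduce Theorem \ref{thm:main} and Corollary \ref{cor:points}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on all fields have characteristic zero. A \emph{variety} is smooth, projective and geometrically connected, and a \emph{curve} is a variety of dimension one. Intersection numbers are computed over $\kbar$. We write $\NS(Y)$ for the N\'eron--Severi group of $Y_{\kbar}$, with its action of $\Gal_k=\Gal(\kbar/k)$.

\begin{defn}
Let $Y/k$ be a variety of dimension $r\geqslant1$ with an ample line bundle $H$. The \emph{degree} of a nonconstant function $f\in k(Y)$ is $\deg f=(f)_\infty\cdot H^{r-1}$, where $(f)_\infty$ is the polar divisor. We set
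\[\lambda_k(Y,H)=\max_{f\in k(Y)\setminus k}\frac{H^r}{\deg f}.\]
\end{defn}

For a curve, $\deg f$ is the usual degree, and $\lambda_k(Y,H)=\deg H/\gon_kY$.

\subsection{Two inequalities}
The \emph{slope} of a nonzero torsion-free sheaf $\cF$ on $(Y,H)$ is $c_1(\cF)\cdot H^{r-1}/\operatorname{rk}\cF$. The sheaf is \emph{semistable} if none of its nonzero subsheaves has larger slope.

\begin{prop}\label{prop:ineq}
Let $Y$ be a variety of dimension $r\geqslant 2$ over $\kbar$, and let $H$ be ample.
\begin{enumerate}
\item If $\cF$ is a semistable torsion-free sheaf of rank two on $Y$, then
\[\bigl(4c_2(\cF)-c_1(\cF)^2\bigr)\cdot H^{r-2}\geqslant 0.\]
\item Every divisor $D$ on $Y$ satisfies $(D^2\cdot H^{r-2})\,H^r\leqslant (D\cdot H^{r-1})^2$.
\end{enumerate}
\end{prop}

The first statement is Bogomolov's inequality \cite[Theorem 7.3.1]{HL}, and the second is the Hodge index theorem.

\subsection{Abelian varieties}\label{sec:av}
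We use the following standard facts; see \cite{BL} and \cite{Mum}. Let $A$ be an abelian variety over $k$.

Suppose that $\kbar\subset\C$ and $A(\C)=V/\Lambda$. By the Appell--Humbert theorem, $\NS(A)$ is the group of Hermitian forms on $V$ whose imaginary part takes integer values on $\Lambda\times\Lambda$. We call the imaginary part the \emph{alternating form} of the class. A class is ample if and only if its Hermitian form is positive definite.

Effective divisors on $A$ are nef. The square of an ample line bundle is globally generated, and its $m$th power is very ample for $m\geqslant3$.

\begin{lem}\label{lem:very-ample}
If $\eta\in\NS(A)$ is ample and Galois invariant, then $4\eta$ is the class of a very ample line bundle defined over $k$.
\end{lem}
\begin{proof}
The homomorphism $\varphi\colon A\to A^\vee$ attached to $\eta$ is defined over $k$. The pullback of the Poincar\'e bundle under $(\mathrm{id},\varphi)$ is a line bundle over $k$ of class $2\eta$. Let $H$ be its square. Since $\Pic^0(A_{\kbar})$ is divisible, $H_{\kbar}$ is the fourth power of a line bundle of class $\eta$, and so $H$ is very ample.
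\end{proof}

\section{Gonality in a tower of hyperplane sections}\label{sec:towers}

We begin with a single step of the tower.

\begin{prop}\label{prop:step}
Let $Y/k$ be a variety of dimension $r\geqslant2$, let $H$ be an ample line bundle on $Y$, and let $Z\in|H|$ be a smooth divisor defined over $k$. Then
\[\lambda_k(Z,H|_Z)\leqslant\max\{4,\ \lambda_k(Y,H)+2\}.\]
\end{prop}
\begin{proof}
Being ample, $Z$ is geometrically connected. Put $h=H^r=(H|_Z)^{r-1}$. Let $f\in k(Z)$ be a nonconstant function of degree $m<h/4$. It is enough to find a nonconstant $g\in k(Y)$ with $h/m\leqslant h/\deg g+2$.

Let $i\colon Z\to Y$ be the inclusion, and view $1$ and $f$ as sections of $\cL=\OO_Z((f)_\infty)$. Define
\[\cF=\ker\bigl(\OO_Y^{\oplus2}\to i_*\cL\bigr),\qquad (u,v)\mapsto u|_Z+v|_Z\,f.\]
This is a torsion-free sheaf of rank two, defined over $k$. The zero divisors of the two sections of $\cL$ have no common component. Thus the displayed map is surjective outside a subset of codimension at least three in $Y$. Up to terms of codimension at least three, the Chern character of $i_*\cL$ is $H+i_*c_1(\cL)-H^2/2$. It follows that
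\[c_1(\cF)=-H,\qquad c_2(\cF)\cdot H^{r-2}=m.\]

Since $4m<h$, Proposition \ref{prop:ineq}(1) gives a saturated subsheaf $\cG\subset\cF_{\kbar}$ of rank one and slope greater than $-h/2$. There is only one such subsheaf: a second one would inject into $\cF_{\kbar}/\cG$, which has rank one and slope less than $-h/2$. Hence $\cG$ is Galois stable. It descends to a subsheaf of $\cF$, which we also call $\cG$.

The sheaf $\cG$ is invertible. Indeed, its inclusion in $\OO_Y^{\oplus2}$ extends to the line bundle $\cG^{\vee\vee}$. The composite $\cG^{\vee\vee}\to i_*\cL$ vanishes at the generic point of $Z$, and so it vanishes. Thus $\cG^{\vee\vee}\subset\cF$, and $\cG=\cG^{\vee\vee}$ because $\cG$ is saturated. Writing $\cG=\OO_Y(-D)$, we get an exact sequence
\[0\to\OO_Y(-D)\to\cF\to\mathcal I_W\otimes\OO_Y(D-Z)\to0,\]
where $W$ has codimension at least two. Put $e=D\cdot H^{r-1}$, so that $e<h/2$. The contribution of $W$ to $c_2(\cF)$ is effective, and hence Proposition \ref{prop:ineq}(2) gives
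\begin{equation}\label{eq:c2}
m\geqslant D\cdot(H-D)\cdot H^{r-2}\geqslant e-\frac{e^2}{h}.
\end{equation}

The inclusion $\OO_Y(-D)\subset\cF$ is given by sections $u,v\in H^0(Y,\OO_Y(D))$, not both zero, with $u|_Z+v|_Z\,f=0$. A nonzero section of $\OO_Y(D)$ cannot vanish on $Z$, since $e<h$. If $v$ were zero, then $u$ would vanish on $Z$ and would be zero too. Therefore $v|_Z\neq0$, and the function $g=-u/v\in k(Y)$ restricts to $f$. In particular $g$ is nonconstant, and $0<\deg g\leqslant e$. By \eqref{eq:c2},
\[\frac hm\leqslant\frac{h^2}{e(h-e)}=\frac he+\frac h{h-e}<\frac{h}{\deg g}+2.\qedhere\]
\end{proof}

Iterating the proposition gives the criterion used in both of our constructions.

\begin{thm}\label{thm:tower}
Let $Y/k$ be a variety of dimension $s\geqslant2$ with $Y(k)\neq\emptyset$, let $H$ be a very ample line bundle on $Y$, and let $b\geqslant2$. Suppose that every nonzero effective divisor $D$ on $Y$ defined over $k$ satisfies
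\[D\cdot H^{s-1}\geqslant H^s/b.\]
Let $L/k$ be an algebraic extension, and let $M$ be a globally generated line bundle on $Y_L$ with $M\cdot H^{s-1}>0$. Then there is a curve $X/k$ with $X(k)\neq\emptyset$ such that
\[\gon_kX\geqslant\frac{H^s}{b+2s-2},\qquad \gon_LX\leqslant M\cdot H^{s-1}.\]
\end{thm}
\begin{proof}
Embed $Y$ by $H$ and fix $y\in Y(k)$. A general hyperplane section through $y$ is smooth away from $y$ by Bertini's theorem. It is smooth at $y$ because the hyperplane does not contain the tangent space. As $k$ is infinite, we can choose such a section over $k$. Repeating this, we obtain a tower of varieties $Y=Y_s\supset\dots\supset Y_1=X$ over $k$, all containing $y$, in which $Y_{i-1}$ is a hyperplane section of $Y_i$.

By assumption $\lambda_k(Y,H)\leqslant b$. Since $b\geqslant2$, Proposition \ref{prop:step} and descending induction give $\lambda_k(Y_i,H|_{Y_i})\leqslant b+2(s-i)$. For $i=1$ this is the first inequality.

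The restriction of $M$ to $X_L$ is globally generated and has positive degree $M\cdot H^{s-1}$. It therefore has two independent sections, and their ratio is a nonconstant function of degree at most $M\cdot H^{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $Y=\Res_{L/k}\PP^1_L$. It has a rational point, $Y_{\kbar}=(\PP^1)^n$, and $\Gal_k$ permutes the factors transitively. The line bundle $\OO(1,\dots,1)$ is the norm of $\OO(1)$, so it is defined over $k$. Fix an integer $a\geqslant2$ and let $H=\OO(a,\dots,a)$.

A nonzero effective $k$-divisor has multidegree $(c,\dots,c)$ with $c\geqslant1$, and so its degree is at least $H^n/a$. Let $M$ be the pullback of $\OO(1)$ under the projection $Y_L\to\PP^1_L$. Then $M\cdot H^{n-1}=H^n/(an)=a^{n-1}(n-1)!$. Theorem \ref{thm:tower} with $b=a$ gives a curve with a rational point such that
\[\frac{\gon_kX}{\gon_LX}\geqslant\frac{an}{a+2n-2},\qquad\gon_LX\leqslant a^{n-1}(n-1)!.\]
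Taking $a$ large proves the first assertion.

A number field has extensions of every degree $n$. Taking $a=2n$, we obtain curves whose geometric gonality $d$ satisfies $\gon_kX>nd/2$ and $d\leqslant(2n^2)^n$. By \cite[Theorem 2.5]{Poonen} we have $\gon_kX\leqslant d^2$, so $d\to\infty$ as $n\to\infty$. Finally, $\log d/\log\log d\leqslant(2+o(1))n$, which proves the second assertion.
\end{proof}

\section{Gluing elliptic curves}\label{sec:gluing}

In this section we construct the abelian variety to which Theorem \ref{thm:tower} will be applied. By a \emph{level $N$ structure} on an elliptic curve $\cE$ we mean an isomorphism of group schemes $\iota\colon\Z/N\Z\times\mu_N\to\cE[N]$ under which the Weil pairing satisfies $e_N(\iota(1,1),\iota(0,z))=z$ for all $z\in\mu_N$.

\begin{setup}\label{setup}
Let $n\geqslant2$, and let $\ell_1,\dots,\ell_n\geqslant2$ be pairwise coprime integers. Put
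\[N=\ell_1\cdots\ell_n,\qquad s=\ell_1+\dots+\ell_n.\]
Let $k$ be a field, with a fixed embedding $\kbar\subset\C$ of abstract fields. For each $i$, let $k_i/k$ be a field extension of degree $\ell_i$, and let $\cE_i/k_i$ be an elliptic curve with a level $N$ structure over $k_i$. Put $J_i=\Hom_k(k_i,\kbar)$ and $J=J_1\sqcup\dots\sqcup J_n$. For $j\in J_i$, let $(E_j,\iota_j)$ be the base change of $\cE_i$ and its level structure along $j$. We assume that the $s$ curves $E_j$ are pairwise nonisogenous over $\kbar$.
\end{setup}

Such data will be constructed in Section \ref{sec:fields}.

\subsection{The construction}
Write $E_j(\C)=\C/\Lambda_j$, and let $\omega_j$ be the alternating form on $\Lambda_j$ of the class of a point. If $\alpha,\beta$ is a basis of $\Lambda_j$ with $\omega_j(\alpha,\beta)=1$, then $e_N(\alpha/N,\beta/N)$ is a primitive $N$th root of unity $\zeta$ which depends neither on the basis nor on $j$. Set
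\[P_j=\iota_j(1,1),\qquad Q_j=\iota_j(0,\zeta).\]
We have $e_N(P_j,Q_j)=\zeta$, and the map $\SL_2(\Z)\to\SL_2(\Z/N\Z)$ is surjective. Hence $\Lambda_j$ has a basis $\alpha_j,\beta_j$ with
\[\omega_j(\alpha_j,\beta_j)=1,\qquad P_j=\alpha_j/N,\qquad Q_j=\beta_j/N.\]

Let $B=\prod_i\Res_{k_i/k}\cE_i$. This is an abelian variety of dimension $s$ over $k$, and $B_{\kbar}=\prod_{j\in J}E_j$. An element $\sigma\in\Gal_k$ sends $P_j$ to $P_{\sigma j}$ and $Q_j$ to $\chi(\sigma)Q_{\sigma j}$, where $\chi$ is the cyclotomic character modulo $N$. Consider the points
\[P=\sum_{j\in J}P_j,\qquad Q^{(i)}=\sum_{j\in J_i}Q_j\]
of $B$. The subgroup
\[\Gamma=\bigl\langle P,\ Q^{(2)}-Q^{(1)},\ \dots,\ Q^{(n)}-Q^{(1)}\bigr\rangle\subset B[N]\]
is Galois stable. We define $A=B/\Gamma$, and let $\pi\colon B\to A$ be the quotient map. Both are defined over $k$.

\subsection{Divisor classes}
Let $F_j\in\NS(B)$ be the pullback of the class of a point of $E_j$. Since the $E_j$ are pairwise nonisogenous, the classes $F_j$ form a basis of $\NS(B)$. The Galois group permutes them as it permutes $J$. The map $\pi^*\colon\NS(A)\to\NS(B)$ is injective and Galois equivariant. For a vector $a\in\Z^J$ we define its \emph{weights} by
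\[t_i(a)=\sum_{j\in J_i}a_j,\qquad i=1,\dots,n.\]

\begin{lem}\label{lem:NS}
The image of $\pi^*$ consists of the classes $N\sum_ja_jF_j$, where $a\in\Z^J$ satisfies
\begin{equation}\label{eq:cong}
t_1(a)\equiv t_2(a)\equiv\dots\equiv t_n(a)\pmod N.
\end{equation}
\end{lem}
\begin{proof}
The period lattice of $A$ is generated by the $\alpha_j$ and $\beta_j$ together with the vectors
\[\alpha=\frac1N\sum_{j\in J}\alpha_j,\qquad \beta^{(i)}=\frac1N\Bigl(\sum_{j\in J_i}\beta_j-\sum_{j\in J_1}\beta_j\Bigr)\quad(2\leqslant i\leqslant n).\]
A class $\sum_jc_jF_j\in\NS(B)$ comes from $A$ if and only if its alternating form $\omega=\sum_jc_j\omega_j$ takes integer values on all pairs of these generators. We have
\[\omega(\alpha,\beta_j)=\frac{c_j}N,\qquad \omega(\alpha_j,\beta^{(i)})\in\Bigl\{0,\pm\frac{c_j}N\Bigr\},\qquad
\omega(\alpha,\beta^{(i)})=\frac{t_i(c)-t_1(c)}{N^2}.\]
On the remaining pairs $\omega$ is either $\pm c_j$ or zero. The values of the first two kinds are all integers exactly when $c=Na$ with $a\in\Z^J$. In that case, the values of the third kind are all integers exactly when \eqref{eq:cong} holds.
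\end{proof}

For $a\in\Z^J$ satisfying \eqref{eq:cong}, we write $[a]\in\NS(A)$ for the class with $\pi^*[a]=N\sum_ja_jF_j$. The vector which equals $N/\ell_i$ on $J_i$ and vanishes elsewhere has all weights divisible by $N$. Let $\eta_i$ be its class, and put
\[\eta=\eta_1+\dots+\eta_n.\]
The classes $\eta_i$ are Galois invariant, and $\eta$ is ample. The next lemma is where we use that the $\ell_i$ are pairwise coprime.

\begin{lem}\label{lem:invariant}
Every Galois invariant class in $\NS(A)$ is an integer combination of $\eta_1,\dots,\eta_n$.
\end{lem}
\begin{proof}
If $[a]$ is invariant, then $a$ takes a constant value $m_i$ on each orbit $J_i$, and $t_i(a)=\ell_im_i$. Since $\ell_i$ divides $N$, the congruences \eqref{eq:cong} show that $\ell_i$ divides all the weights of $a$. This holds for every $i$, so all the weights are divisible by $N$. Thus $m_i$ is a multiple of $N/\ell_i$.
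\end{proof}

\begin{lem}\label{lem:degree}
We have $\eta^s\leqslant s!\,N^{2s}$, and every class $[a]\in\NS(A)$ satisfies
\[[a]\cdot\eta^{s-1}=\frac{\eta^s}{sN}\sum_{i=1}^n\ell_i\,t_i(a).\]
\end{lem}
\begin{proof}
Write $\pi^*\eta=\sum_jw_jF_j$, where $w_j=N^2/\ell_i$ for $j\in J_i$. On $B$ we have $F_j^2=0$ and $\prod_jF_j=1$. Therefore
\[(\deg\pi)\,\eta^s=s!\prod_jw_j,\qquad (\deg\pi)\,[a]\cdot\eta^{s-1}=(s-1)!\,\Bigl(\prod_jw_j\Bigr)\sum_j\frac{Na_j}{w_j}.\]
The first equality gives the bound on $\eta^s$. Dividing the second by the first gives the formula.
\end{proof}

We can now compare the degrees of divisors over $k$ and over $\kbar$.

\begin{prop}\label{prop:gap}
In Setup \ref{setup}, the following hold.
\begin{enumerate}
\item Every nonzero effective divisor $D$ on $A$ defined over $k$ satisfies $D\cdot\eta^{s-1}\geqslant2\eta^s/s$.
\item There is a globally generated line bundle $M$ on $A_{\kbar}$ with $M\cdot\eta^{s-1}=2\eta^s/N$.
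\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:invariant}, the class of $D$ is $\sum_iu_i\eta_i$ with integers $u_i$, not all zero. The divisor $\pi^*D$ is nef, so it has nonnegative degree on each factor $E_j$. Hence $u_i\geqslant0$ for all $i$. By Lemma \ref{lem:degree} we have $\eta_i\cdot\eta^{s-1}=\ell_i\eta^s/s\geqslant 2\eta^s/s$, which proves (1).

For (2), choose a subset $J'\subset J$ containing exactly one element of each $J_i$, and let $a$ be its indicator vector. All the weights of $a$ equal $1$. Thus $[a]\in\NS(A)$ by Lemma \ref{lem:NS}, and $[a]\cdot\eta^{s-1}=\eta^s/N$ by Lemma \ref{lem:degree}.

Let $A'$ be the quotient of $\prod_{j\in J'}E_j$ by the image of $\Gamma$. It is a quotient of $A_{\kbar}$, and its period lattice is the projection of the period lattice of $A$ to the coordinates in $J'$. The Hermitian form of $[a]$ factors through this projection and is positive definite on the target. So $[a]$ is the pullback of the class of an ample line bundle on $A'$. We take $M$ to be the pullback of the square of this line bundle.
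\end{proof}

\begin{thm}\label{thm:glued}
In Setup \ref{setup}, there is a curve $X/k$ with $X(k)\neq\emptyset$ such that
\[\gon_kX>\frac N{2s}\gon_{\kbar}X\qquad\text{and}\qquad\gon_{\kbar}X\leqslant(4sN^2)^s.\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:very-ample} there is a very ample line bundle $H$ on $A$, defined over $k$, of class $4\eta$. Put $h=H^s=4^s\eta^s$. By Proposition \ref{prop:gap}, every nonzero effective $k$-divisor $D$ satisfies $D\cdot H^{s-1}\geqslant h/(2s)$, while $M\cdot H^{s-1}=h/(2N)$. The origin is a rational point of $A$. Theorem \ref{thm:tower}, with $b=2s$ and $L=\kbar$, gives a curve with a rational point such that
\[\gon_kX\geqslant\frac h{4s-2},\qquad\gon_{\kbar}X\leqslant\frac h{2N}.\]
This proves the first inequality. The second holds because $h\leqslant4^ss!\,N^{2s}\leqslant(4sN^2)^s$ by Lemma \ref{lem:degree}.
\end{proof}

\section{Curves over \texorpdfstring{$p$}{p}-adic fields and number fields}\label{sec:fields}

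It remains to realize Setup \ref{setup} and to choose the integers $\ell_i$. In the next two lemmas, $\ell_1,\dots,\ell_n$, $N$ and $s$ are as in the setup.

\begin{lem}\label{lem:padic}
The data of Setup \ref{setup} exist over every finite extension $k$ of $\Q_p$.
\end{lem}
\begin{proof}
Let $k_i/k$ be the unramified extension of degree $\ell_i$. Choose $q_i\in k_i$ with $0<|q_i|<1$, and let $\cE_i$ be the Tate curve with parameter $q_i^N$. Its group of geometric points is $\bar{k}_i^\times/q_i^{N\Z}$, compatibly with the Galois action. The map $(m,z)\mapsto q_i^mz^{\pm1}$ is a level $N$ structure over $k_i$, where the sign is determined by the convention for the Weil pairing.

For $j\in J_i$, the curve $E_j$ is the Tate curve with parameter $x_j^N$, where $x_j=j(q_i)$. Tate curves with parameters $q$ and $q'$ are isogenous over $\kbar$ if and only if $q^u=(q')^v$ for some positive integers $u,v$; see \cite{Tate}. As functions of $(q_1,\dots,q_n)$, the $x_j$ are $k$-linear maps $\prod_ik_i\to\kbar$ which are linearly independent over $\kbar$. Each relation $x_j^u=x_{j'}^v$ with $j\neq j'$ therefore defines a proper Zariski closed subset of the $k$-vector space $\prod_ik_i$, and such a subset has Haar measure zero. There are only countably many relations, so we can choose the $q_i$ to avoid them all.
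\end{proof}

\begin{lem}\label{lem:number}
The data of Setup \ref{setup} exist over some number field $k$.
\end{lem}
\begin{proof}
Let $k_0=\Q(\mu_N)$, and let $Y(N)$ be the affine modular curve over $k_0$ parameterizing elliptic curves with a level $N$ structure. It is geometrically irreducible, and it is a fine moduli space since $N\geqslant3$. The $j$-invariant $\mathbf j\colon Y(N)\to\mathbb A^1$ is a Galois covering over $k_0$ with group $\Delta=\SL_2(\Z/N\Z)/\{\pm1\}$. Identify $\mathbb A^s$ with the space of monic polynomials of degree $s$. Then
\[Y(N)^s\to\mathbb A^s,\qquad(y_1,\dots,y_s)\mapsto\prod_{m=1}^s\bigl(T-\mathbf j(y_m)\bigr)\]
is an irreducible Galois covering with group $\Delta^s\rtimes S_s$.

By Hilbert's irreducibility theorem, a Hilbert subset of affine space over a number field contains points with coordinates in $\Z$; see \cite[Chapter 9]{Serre}. After a translation of $\mathbb A^s$, this gives a polynomial
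\[g(T)=T^s-\tfrac12T^{s-1}+g_0(T),\qquad g_0\in\Z[T],\quad\deg g_0<s,\]
above which the covering is \'etale with irreducible fiber. Let $(y_1,\dots,y_s)$ be a geometric point of this fiber, and let $K$ be its field of definition. The extension $K/k_0$ is Galois. The action on this point identifies $\Gal(K/k_0)$ with $\Delta^s\rtimes S_s$.

Let $k\subset K$ be the fixed field of the subgroup $S_{\ell_1}\times\dots\times S_{\ell_n}$ of $S_s$. Then $\Gal_k$ permutes the distinct points $y_1,\dots,y_s$ in orbits of sizes $\ell_1,\dots,\ell_n$. The $i$th orbit is a closed point of $Y(N)_k$ of degree $\ell_i$. It provides $k_i$, the curve $\cE_i$, and its level structure. The $j$-invariants of the resulting curves $E_j$ are the roots of $g$.

At a prime of $K$ above $2$, the Newton polygon shows that exactly one root of $g$ is not integral. The group $\Gal(K/k_0)$ is transitive on the roots. Hence for each $j\in J$ there is a prime of $K$ at which $E_j$ has potentially multiplicative reduction, while the other $s-1$ curves have potentially good reduction. Potentially good reduction is preserved by isogenies, so the $E_j$ are pairwise nonisogenous.
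\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell_1,\dots,\ell_n$ be the primes up to $x$. As $x\to\infty$, the prime number theorem gives
\[\log N\sim x,\qquad s\sim\frac{x^2}{2\log x}.\]
Realize Setup \ref{setup} by Lemma \ref{lem:padic} or by Lemma \ref{lem:number}. Let $X$ be the curve of Theorem \ref{thm:glued}, and put $d=\gon_{\kbar}X$. Then
\[\log\frac{\gon_kX}{d}>\log\frac N{2s}=(1+o(1))\,x.\]
Since $\gon_kX\leqslant d^2$ by \cite[Theorem 2.5]{Poonen}, it follows that $d\to\infty$. On the other hand,
\[\log d\leqslant s\log(4sN^2)=(1+o(1))\frac{x^3}{\log x},\]
and therefore $\log d\,\log\log d\leqslant(3+o(1))x^3$. Combining these estimates gives
\[\log\frac{\gon_kX}{d}\geqslant\bigl(3^{-1/3}-o(1)\bigr)(\log d\,\log\log d)^{1/3}.\]
As $3^{-1/3}>2/3$, inequality \eqref{eq:main} holds for all large $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
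Take $X$ over a number field $k$ as in Theorem \ref{thm:main}. Let $L/k$ be a finite extension over which $X$ has a function of degree $d$. The fibers of this function above $\PP^1(L)$ contain infinitely many closed points of $X_L$, all of degree at most $d$.

By a theorem of Frey \cite[Proposition 2]{Frey} (see also \cite{AH}), a curve over $k$ with a rational point and infinitely many closed points of degree at most $e$ satisfies $\gon_kX\leqslant2e$. The finiteness assertion now follows from \eqref{eq:main}.
\end{proof}

\end{document}
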